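\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\tH}{\tilde{\mathsf{H}}}
\newcommand{\MSE}{\mathsf{MSE}}
\newcommand{\Cov}{\mathsf{Cov}}
\DeclareMathOperator*{\argmin}{argmin}

\title{Likelihood Ratio Approach to\\ Efficient Estimation in Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hayashi and Watanabe on asymptotically efficient estimation in exponential and curved exponential families of transition matrices. The Markov chain enters through one identity, which says that a likelihood ratio has expectation one. Two derivatives of this identity give the Fisher information and the mean square error of the sample mean, in any dimension and from any initial distribution. Convergence to stationarity is never used, so periodic chains are included. For a curved family, completing a square replaces the Pythagorean theorem. We also show that the statement on the mean square error in a curved family needs a restriction on the parametrization, and we supply one.
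\end{abstract}

\noindent{\small {\it MSC:} 62M05. {\it Keywords:} exponential family, expectation parameter, likelihood ratio, Fisher information matrix, asymptotic efficiency.}

\section{Introduction}\label{s1}
For independent observations, information geometry \cite{AN} supplies two efficient estimators. In an exponential family one takes the sample mean of the generator. In a curved subfamily one projects this sample mean onto the model by minimizing the relative entropy. Nakagawa and Kanaya \cite{NK} and Nagaoka \cite{Na} developed the corresponding exponential families of transition matrices, and Hayashi and Watanabe \cite{HW} showed that both estimators are asymptotically efficient for them. This main result consists of Theorem 8.2, Lemma 8.3 and Theorem 8.4 of \cite{HW}. (We follow the numbering of the arXiv versions of \cite{HW,WH}.)

A proof has to solve two problems: (1) to evaluate the error of the sample mean and the Fisher information for dependent, non-stationary data, and (2) to carry the evaluation through the projection. For (1), the paper \cite{HW} treats in turn two stationary observations, $n+1$ stationary observations, non-stationary observations, and several parameters. It quotes a convergence theorem for the variance of an ergodic chain, and takes the central limit theorem from the companion paper \cite{WH}. For (2), it develops mixture families and a Pythagorean theorem, and then replaces the model by its tangent space without evaluating the remainder. The classical likelihood theory \cite{Bi} offers another route, which relies on the ergodic theorem and a martingale central limit theorem.

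The aim of this paper is to solve both problems without these tools. In an exponential family of transition matrices, the Hesse matrix of the log-likelihood is deterministic, apart from a term that depends only on the first and last states. Hence there is no time average whose limit has to be found. Differentiating the total probability of all paths twice solves (1) in a single step. The same identity, left undifferentiated, gives the moment generating function. For (2), we compare the value of the relative entropy at its minimizer with its value at one explicit point. Several of the ingredients have appeared before, and Appendix \ref{aA} gives their sources. Our contribution is to show that they suffice, and to control the remainder in (2).

The paper is arranged as follows. Section \ref{s2} fixes the notation and summarizes the results. Section \ref{s3} gives the identity and its consequences. Sections \ref{s4} and \ref{s5} treat exponential and curved exponential families, respectively. The appendices discuss earlier work, unbounded parameter sets, and the smoothness of the Perron-Frobenius eigenvalue.

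\section{Summary of results}\label{s2}
Let $W(x|x')$ be an irreducible transition matrix on a finite set $\cX$, with support $\cX^2_W:=\{(x,x')\mid W(x|x')>0\}$. Let $g:\cX^2\to\R^d$ be a generator that is {\it linearly independent} in the following sense: if
\begin{align}
c\cdot g(x,x')=f(x)-f(x')+a \quad\text{on } \cX^2_W \label{indep}
\end{align}
for a vector $c\in\R^d$, a function $f$ and a constant $a$, then $c=0$.

For $\theta\in\R^d$, let $e^{\phi(\theta)}$ be the Perron-Frobenius eigenvalue of $\overline W_\theta(x|x'):=W(x|x')e^{\theta\cdot g(x,x')}$. Let $(e^{k_\theta(x)})_x$ be the positive eigenvector of $\overline W_\theta^T$ whose entries sum to one. The {\it exponential family} consists of the transition matrices
\begin{align}
W_\theta(x|x'):=W(x|x')\exp\bigl(\theta\cdot g(x,x')-\phi(\theta)+k_\theta(x)-k_\theta(x')\bigr). \label{family}
\end{align}
The functions $\phi(\theta)$ and $k_\theta(x)$ are smooth in $\theta$ (Appendix \ref{aC}). The {\it expectation parameter} is $\eta(\theta):=\nabla\phi(\theta)$.

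Throughout, $\theta$ is the true parameter, $\eta:=\eta(\theta)$ and $\sH:=\nabla^2\phi(\theta)$. We observe a Markov chain $X_1,\ldots,X_{n+1}$ with transition matrix $W_\theta$ and an arbitrary initial distribution. When we speak of Fisher information, the initial distribution may depend differentiably on the parameter. We put
\begin{align*}
S_n:=\frac1n\sum_{i=1}^n g(X_{i+1},X_i),\qquad Z_n:=S_n-\eta .
\end{align*}
The mean square error matrix is denoted by $\MSE$; for instance, $\MSE[S_n]=\E[Z_nZ_n^T]$. Constants may depend on the model and the true parameter, but not on $n$. As in \cite{HW}, an estimator is {\it asymptotically efficient} when its mean square error matrix equals the Cram\'er-Rao bound, that is, the inverse of the Fisher information matrix, up to $o(1/n)$.

\subsection{Exponential family}
Theorem \ref{T1} shows that both $\MSE[S_n]$ and the Cram\'er-Rao bound for $\eta$ are $\sH/n+o(1/n)$, and that $\sqrt n Z_n$ is asymptotically Gaussian. It also contains the finite-length evaluation of \cite[Lemma 6.2]{HW}.

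We use the continuity theorem for moment generating functions in the following form: if $\E[e^{c\cdot Y_n}]\to e^{c^T\sH c/2}$ for every $c\in\R^d$, then the random vectors $Y_n$ converge in distribution to $N(0,\sH)$. This is the theorem of Curtiss \cite{Cu} combined with the Cram\'er-Wold device. No limit theorem for Markov chains or martingales is used.

\subsection{Curved exponential family}
Consider a submanifold whose natural parameter has Jacobian matrix $B$ at the true point. Theorem \ref{T2} shows that the projection of $S_n$ is asymptotically Gaussian with covariance matrix $(B^T\sH B)^{-1}/n$, which is the Cram\'er-Rao bound to first order. It also gives a necessary and sufficient condition for the mean square error matrix to have the same form. The condition always holds for a bounded parameter set, and it cannot be omitted in general.

\section{Likelihood ratio in the $n+1$-observation case}\label{s3}
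\subsection{Basic identity}
For $t\in\R^d$, we define
\begin{align*}
\psi(t)&:=\phi(\theta+t)-\phi(\theta)-t\cdot\eta=\tfrac12\,t^T\sH t+o(|t|^2),\\
b_n(t)&:=(k_{\theta+t}-k_\theta)(X_{n+1})-(k_{\theta+t}-k_\theta)(X_1).
\end{align*}
The random function $b_n$ is one of at most $|\cX|^2$ fixed smooth functions, each of which vanishes at $0$. So there is a constant $C$ such that
\begin{align}
|b_n(t)|\le C|t| \ \text{ for } |t|\le1,\qquad |\nabla b_n(0)|\le C,\qquad \|\nabla^2b_n(0)\|\le C. \label{bdd}
\end{align}

\begin{lemma}\label{L1}
For every $n\ge1$ and $t\in\R^d$,
\begin{align}
\E\bigl[e^{n\,t\cdot Z_n+b_n(t)}\bigm|X_1\bigr]=e^{n\psi(t)}. \label{key}
\end{align}
\end{lemma}
\begin{proof}
The terms $k$ in \eqref{family} telescope along a path, so that
\begin{align}
\prod_{i=1}^n\frac{W_{\theta+t}(X_{i+1}|X_i)}{W_\theta(X_{i+1}|X_i)}=e^{n\,t\cdot Z_n+b_n(t)-n\psi(t)}. \label{LR}
\end{align}
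Since $W_{\theta+t}$ and $W_\theta$ are transition matrices with the same support, the left hand side has conditional expectation $1$ given $X_1$.
\end{proof}

\subsection{First and second derivatives}
Put
\begin{align}
U_n:=nZ_n+\nabla b_n(0). \label{U}
\end{align}
By \eqref{LR}, this is the score of the $n$ transitions. The left hand side of \eqref{key} is a finite sum. Differentiating \eqref{key} once and twice at $t=0$, we obtain
\begin{align}
\E[U_n|X_1]=0,\qquad \E[U_nU_n^T]=n\sH-\E[\nabla^2b_n(0)]. \label{moments}
\end{align}
These relations are exact for every initial distribution. If the initial distribution is stationary, then $X_1$ and $X_{n+1}$ have the same distribution, and so
\begin{align}
\E[\nabla b_n(0)]=0,\qquad \E[\nabla^2b_n(0)]=0. \label{stat}
\end{align}

\begin{lemma}\label{L2}
The matrix $\sH$ is positive definite for every $\theta$.
\end{lemma}
\begin{proof}
Take $n=1$ and the stationary initial distribution, which is positive on $\cX$ by irreducibility. Then \eqref{moments} and \eqref{stat} give $c^T\sH c=\E[(c\cdot U_1)^2]\ge0$. If this vanishes, then \eqref{indep} holds with $f=-c\cdot\nabla k_\theta$ and $a=c\cdot\eta$. Hence $c=0$.
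\end{proof}

\subsection{Moment generating function}
The first bound in \eqref{bdd} allows us to remove $b_n$ from \eqref{key}:
\begin{align}
\bigl|\log\E[e^{n\,t\cdot Z_n}]-n\psi(t)\bigr|\le C|t| \quad\text{for } |t|\le1. \label{mgf}
\end{align}

\begin{lemma}\label{L3}
For every $r>0$, the probability $\Pr\{|Z_n|>r\}$ tends to zero exponentially fast.
\end{lemma}
\begin{proof}
If $|Z_n|>r$, then $u\cdot Z_n>r/\sqrt d$ for one of the $2d$ signed coordinate vectors $u$. For $0<a\le1$, Markov's inequality and \eqref{mgf} bound the probability of the latter event by $\exp(C+n\psi(au)-nar/\sqrt d)$. Since $\psi(au)=O(a^2)$, it suffices to fix a small $a$.
\end{proof}

\section{Estimation with exponential family}\label{s4}
We can now read off the efficiency of the sample mean.

\begin{theorem}\label{T1}
The following hold for every initial distribution.
\begin{itemize}
\item[(1)] The Fisher information matrix of $(X_1,\ldots,X_{n+1})$ is $n\sH+O(1)$ for the natural parameter and $n\sH^{-1}+O(1)$ for the expectation parameter.
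\item[(2)] $\E[S_n]=\eta+O(1/n)$, and both $n\,\MSE[S_n]$ and $n\,\Cov[S_n]$ are $\sH+O(1/\sqrt n)$.
\item[(3)] $\sqrt n(S_n-\eta)$ converges in distribution to $N(0,\sH)$.
\end{itemize}
Thus $S_n$ is asymptotically efficient for $\eta$. In the stationary case it is unbiased, and for all $c\in\R^d$ and $n\ge 1$ the variance $\V$ satisfies
\begin{align}
\Bigl|\sqrt{\V[n\,c\cdot S_n]}-\sqrt{n\,c^T\sH c}\Bigr|\le2\sqrt{\V[c\cdot\nabla k_\theta(X_1)]}. \label{finite}
\end{align}
\end{theorem}

\begin{proof}
(1) If $P_\theta$ is the initial distribution, the full score is $\nabla\log P_\theta(X_1)+U_n$. By \eqref{moments} and \eqref{bdd}, the two terms are orthogonal and $\E[U_nU_n^T]=n\sH+O(1)$. The first term does not depend on $n$. This proves the first formula. The second follows because $\partial\eta/\partial\theta=\sH$ is invertible by Lemma \ref{L2}.

(2) By \eqref{U} and \eqref{moments}, we have $n\E[Z_n]=-\E[\nabla b_n(0)]=O(1)$. The triangle inequality for the norm $\|Y\|_2:=\E[Y^2]^{1/2}$ gives
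\begin{align}
\bigl|\,\|n\,c\cdot Z_n\|_2-\|c\cdot U_n\|_2\bigr|\le\|c\cdot\nabla b_n(0)\|_2\le C|c|. \label{tri}
\end{align}
Hence $n^2c^T\MSE[S_n]c=n\,c^T\sH c+O(\sqrt n)$ for every $c$, and polarization gives the matrix statement. Further, $\MSE[S_n]-\Cov[S_n]=\E[Z_n]\E[Z_n]^T=O(1/n^2)$.

(3) Substituting $t=c/\sqrt n$ into \eqref{mgf}, we obtain $\log\E[e^{c\cdot\sqrt nZ_n}]\to c^T\sH c/2$. So the continuity theorem applies.

In the stationary case, \eqref{stat} gives $\E[Z_n]=0$ and $\|c\cdot U_n\|_2^2=n\,c^T\sH c$. Also, $c\cdot\nabla b_n(0)$ is a difference of two variables distributed as $c\cdot\nabla k_\theta(X_1)$, so its norm is at most twice their standard deviation. Thus \eqref{tri} yields \eqref{finite}.
\end{proof}

\begin{remark}
The paper \cite{HW} also allows a term $h(X_1)/n$ to be added to $S_n$. This term is $O(1/n)$ on every path, so it does not affect (2) or (3).
\end{remark}

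\section{Estimation with curved exponential family}\label{s5}
\subsection{Asymptotically efficient estimator}
A {\it curved exponential family} is a submanifold $\{W_{\vartheta(\xi)}\}_{\xi\in\Xi}$ of the exponential family, where $\Xi\subset\R^{d'}$. Let the true parameter $\xi_o$ be an interior point of $\Xi$, and let $\theta=\vartheta(\xi_o)$. We use only the following properties of an embedded submanifold.
\begin{itemize}
\item[(a)] The map $\vartheta$ is continuous, and it is differentiable at $\xi_o$ with a Jacobian matrix $B$ of rank $d'$.
\item[(b)] If $\vartheta(\xi)\to\vartheta(\xi_o)$, then $\xi\to\xi_o$.
\end{itemize}
We define
\begin{align*}
\tH:=B^T\sH B,\qquad K:=\tH^{-1}B^T .
\end{align*}
In terms of the Jacobian matrix $A=\sH B$ of the expectation parameter, $\tH=A^T\sH^{-1}A$, which is the form used in \cite{HW}.

Following \cite{HW}, the relative entropy $D(V\|V')$ of two transition matrices with support $\cX_W^2$ is the derivative at $s=0$ of the logarithm of the Perron-Frobenius eigenvalue of the matrix $V(x|x')^{1+s}V'(x|x')^{-s}$ on this support. The estimator of \cite{HW} is
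\begin{align}
\xi_n:=\argmin_{\xi\in\Xi}D(W_{\hat\theta}\|W_{\vartheta(\xi)}),\qquad\text{where }\eta(\hat\theta)=S_n. \label{est}
\end{align}
Ties are broken arbitrarily. When $\hat\theta$ or the minimum does not exist, $\xi_n$ is a point of $\Xi$ fixed in advance.

\begin{theorem}\label{T2}
The following hold for every initial distribution.
\begin{itemize}
\item[(1)] The Fisher information matrix for $\xi$ at $\xi_o$ is $n\tH+O(1)$.
\item[(2)] $\sqrt n(\xi_n-\xi_o)$ converges in distribution to $N(0,\tH^{-1})$.
\item[(3)] If $\Xi$ is bounded, or more generally if $|\xi_n|\le e^{o(n)}$ uniformly over all paths, then
\begin{align}
\lim_{n\to\infty}n\,\MSE[\xi_n]=\tH^{-1}. \label{mse}
\end{align}
In general, for any sufficiently small $\rho>0$, the relation \eqref{mse} holds if and only if
\begin{align}
n\,\E\bigl[|\xi_n-\xi_o|^2\,1_{\{|Z_n|>\rho\}}\bigr]\to0. \label{iff}
\end{align}
\end{itemize}
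\end{theorem}

\begin{remark}
In \cite[Theorem 8.4]{HW}, the relation \eqref{mse} is stated with no condition on the parametrization. In that generality it fails even for coin tossing (Example \ref{ex}). Appendix \ref{aB} shows that the condition in (3) holds whenever $|\xi|$ grows subexponentially in $|\vartheta(\xi)|$, in particular for the natural parameter. It also shows that a truncation restores \eqref{mse} for every parametrization.
\end{remark}

\subsection{Minimization of relative entropy}
We first rewrite \eqref{est}. By Lemma \ref{L2}, $\phi$ is strictly convex, so the map $\eta(\cdot)$ is one-to-one. Its range is open by the inverse function theorem. Hence $\hat\theta$ exists when $|Z_n|$ is small.

By \eqref{family}, the matrix $W_{\hat\theta}(x|x')^{1+s}W_\tau(x|x')^{-s}$ is conjugate, by a diagonal matrix, to $e^{s\phi(\tau)-(1+s)\phi(\hat\theta)}\,\overline W_{\hat\theta+s(\hat\theta-\tau)}$. Therefore
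\begin{align}
D(W_{\hat\theta}\|W_\tau)=(\hat\theta-\tau)\cdot S_n-\phi(\hat\theta)+\phi(\tau). \label{D}
\end{align}
For $\tau=\vartheta(\xi)$, this equals $F_{Z_n}(\xi)$ plus a term that does not depend on $\xi$, where
\begin{align*}
F_z(\xi):=\psi(\delta(\xi))-z\cdot\delta(\xi),\qquad\delta(\xi):=\vartheta(\xi)-\theta .
\end{align*}
The minimization of $F_z$ is a deterministic problem.

\begin{lemma}\label{L4}
For small $|z|$, the function $F_z$ attains its minimum on $\Xi$. As $z\to0$, its minimizers satisfy $\xi=\xi_o+Kz+o(|z|)$, uniformly in the choice of the minimizer.
\end{lemma}
\begin{proof}
We may assume that $\xi_o=0$. By Lemma \ref{L2}, there is $m>0$ such that $\psi(t)\ge m|t|^2$ for $|t|\le1$. Convexity then gives $\psi(t)\ge m|t|$ for $|t|\ge1$.

Let $|z|<m$. Since $F_z(0)=0$, it suffices to minimize over $L_z:=\{\xi\in\Xi\mid F_z(\xi)\le0\}$. On this set $\psi(\delta)\le|z||\delta|$, which forces $|\delta|\le|z|/m$. By (b), $L_z$ shrinks to $0$ as $z\to0$. So, for small $|z|$, it is a closed subset of a closed ball contained in $\Xi$, and the minimum is attained. Since $\delta(\xi)=B\xi+o(|\xi|)$ and $B$ is injective, we also have $|\xi|=O(|z|)$ uniformly on $L_z$.

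Uniformly on $L_z\cup\{Kz\}$, Taylor's formula now gives
\begin{align*}
F_z(\xi)&=\tfrac12\,\xi^T\tH\xi-z^TB\xi+o(|z|^2)\\
&=\tfrac12(\xi-Kz)^T\tH(\xi-Kz)-\tfrac12(Kz)^T\tH(Kz)+o(|z|^2).
\end{align*}
A minimizer satisfies $F_z(\xi)\le F_z(Kz)$. Hence $(\xi-Kz)^T\tH(\xi-Kz)=o(|z|^2)$, and $\tH$ is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The score of the transitions for $\xi$ is $B^TU_n$. So (1) follows from \eqref{moments} as in Theorem \ref{T1}.

Put $R_n:=\xi_n-\xi_o-KZ_n$ and $G_n:=\{|Z_n|\le\rho\}$. By Lemma \ref{L4}, if $\rho$ is small enough, then on $G_n$ the estimator minimizes $F_{Z_n}$ and $|R_n|\le|Z_n|$. Given $\epsilon>0$, the lemma also gives $r\in(0,\rho]$ such that $|R_n|\le\epsilon|Z_n|$ whenever $|Z_n|\le r$. Thus
\begin{align*}
n\,\E[|R_n|^21_{G_n}]\le\epsilon^2\,n\,\E[|Z_n|^2]+n\rho^2\Pr\{|Z_n|>r\}.
\end{align*}
The right hand side tends to $\epsilon^2\operatorname{tr}\sH$ by Theorem \ref{T1} and Lemma \ref{L3}. Since $\epsilon$ is arbitrary, the left hand side tends to $0$. Since $g$ is bounded, Lemma \ref{L3} also gives $n\,\E[|KZ_n|^21_{G_n^c}]\to0$. Therefore
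\begin{align}
\sqrt n(\xi_n-\xi_o)1_{G_n}-K\sqrt nZ_n\to0\quad\text{in }L^2. \label{lin}
\end{align}

As $\Pr(G_n)\to1$ and $K\sH K^T=\tH^{-1}$, the relation \eqref{lin} and Theorem \ref{T1} (3) imply (2). Similarly, \eqref{lin} and Theorem \ref{T1} (2) imply
\begin{align}
n\,\E[(\xi_n-\xi_o)(\xi_n-\xi_o)^T1_{G_n}]\to\tH^{-1}. \label{good}
\end{align}
The rest of $n\,\MSE[\xi_n]$ is a positive semi-definite matrix whose trace is the quantity in \eqref{iff}. So \eqref{mse} is equivalent to \eqref{iff}. Finally, if $|\xi_n|\le e^{o(n)}$, then \eqref{iff} follows from Lemma \ref{L3}.
\end{proof}

\section{Conclusion}\label{s6}
We have derived the asymptotic efficiency of both estimators from the identity \eqref{key} and the deterministic Lemma \ref{L4}. The stationary and non-stationary cases, in every dimension, are covered by one calculation. The aperiodicity that \cite{HW} assumes in the non-stationary case is not needed, because the bound \eqref{bdd} on the boundary term takes the place of mixing. This suggests that, for the extension to a continuous state space proposed in \cite{HW}, the point to examine is the regularity of the eigenfunction $e^{k_\theta}$. We have not pursued that extension.

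\appendix
\section{Relation with existing results}\label{aA}
The normalization \eqref{family} goes back to Miller \cite{Mi}, and the change of measure \eqref{LR} is standard in large deviation theory. Nagaoka \cite[Sections 2 and 4]{Na} wrote down the telescoped likelihood, and stated without proof that the Fisher information per observation tends to $\sH$. The relations \eqref{moments} are the first two Bartlett identities for this likelihood.

The stationary case of \eqref{moments}, the resulting proof of Lemma \ref{L2}, and the removal of the boundary term by the triangle inequality are in \cite[Lemmas 3.1, 5.3 and 6.2]{HW}; see also \cite[Lemma 2]{MA}. The difference lies in the order of the argument. In \cite{HW}, the variance is computed under stationarity, transferred to other initial distributions by a quoted convergence theorem, and then used to find the non-stationary Fisher information. Here \eqref{moments} gives the second moment of the score directly for every initial state, and the variance follows from it. The transfer disappears, and so does the separate treatment of the cases in Sections 5, 6, 7, 8.1 and 8.2 of \cite{HW}.

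Bounds of the type \eqref{mgf}, and their use for the central limit theorem and for tail probabilities, are given by Watanabe and Hayashi \cite{WH}; see also \cite[Section 3.1]{DZ}. The proofs of Lemma \ref{L3} and Theorem \ref{T1} (3) follow them, except that \eqref{mgf} is read off from \eqref{key}. One could also obtain the limit in Theorem \ref{T1} (2) from their result through convergence of moments. This adds a step and saves none, because the differentiation in \eqref{moments} is used in Lemma \ref{L2} in any case.

Lemma \ref{L4} is modelled on Birch's treatment \cite{Bir} of the maximum likelihood estimator in multinomial models, where conditions like (a) and (b) appear. Comparing a minimizer with the minimizer of a quadratic approximation is a standard device in M-estimation \cite[Chapter 5]{vdV}. Here it replaces the mixture families, the Pythagorean theorem and the adapted coordinates of \cite{HW}.

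For the maximum likelihood estimator in parametric Markov chains, asymptotic normality is classical \cite{Bi}; see \cite{HV,GTV} for later accounts and related plug-in estimators. That estimator differs in general from \eqref{est}, because the likelihood contains the term $b_n$.

\section{Unbounded parameter set}\label{aB}
This appendix discusses the condition in Theorem \ref{T2} (3). It is not used in the proofs above. First, we show that some condition is necessary.

\begin{example}\label{ex}
Let $\cX=\{0,1\}$, $W(x|x')=1/2$ and $g(x,x')=x$. Then $X_2,X_3,\ldots$ are independent Bernoulli variables with mean $\eta\in(0,1)$. Parametrize the whole family by the diffeomorphism $\xi=e^{1/\eta}\in(e,\infty)$, and let the true mean be $1/2$. For $n\ge2$, the event $S_n=1/n$ has probability $n2^{-n}$, and on this event \eqref{est} has the unique solution $\xi_n=e^n$. Hence
\begin{align*}
\MSE[\xi_n]\ge n2^{-n}(e^n-e^2)^2\to\infty ,
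\end{align*}
whatever convention is adopted for $S_n\in\{0,1\}$.
\end{example}

For any parametrization, \eqref{mse} becomes true if $\xi_n$ is replaced by a fixed point whenever $|\xi_n|>n$. Indeed, for large $n$ this does not change $\xi_n$ on $G_n$, so \eqref{good} and Lemma \ref{L3} apply. The next lemma shows that usual parametrizations need no truncation.

\begin{lemma}
We have $|\vartheta(\xi_n)|=O(n)$ uniformly over all paths. Hence \eqref{mse} holds if $\sup\{|\xi|:|\vartheta(\xi)|\le r\}\le e^{o(r)}$ as $r\to\infty$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the convex hull of the averages of $g$ over the simple cycles of the directed graph $\cX_W^2$, and put $h(\tau):=\max_{y\in\Pi}\tau\cdot y$. Every path splits into simple cycles and one simple path. So, for fixed $\tau$, the column sums of $\overline W_\tau^n$ are at most $e^{nh(\tau)+O(1)}$. Conversely, a maximizing cycle of length $l$ contributes at least $(we^{h(\tau)})^l$ to a diagonal entry of $\overline W_\tau^l$, where $w$ is the least positive entry of $W$. Thus
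\begin{align*}
h(\tau)+\log w\le\phi(\tau)\le h(\tau).
\end{align*}
By convexity, every tangent plane of $\phi$ lies below $h$, so its slope belongs to $\Pi$. The range of $\eta(\cdot)$ is open, and hence lies in the interior of $\Pi$.

Write $\Pi=\{y\mid\ell_j(y)\ge0\text{ for all }j\}$ with finitely many non-constant affine functions $\ell_j$. By the same splitting, $n\ell_j(S_n)$ is a non-negative integer combination of finitely many fixed non-negative numbers, plus one of finitely many fixed numbers. Such values have no finite accumulation point, so the positive ones are bounded away from $0$. Hence there is $\kappa>0$ such that, whenever $\hat\theta$ exists, $\Pi$ contains the ball of radius $\kappa/n$ around $S_n$. Then
\begin{align*}
\phi(\tau)-\tau\cdot S_n\ge\kappa|\tau|/n+\log w\quad\text{for all }\tau .
\end{align*}
If $\xi_n$ is a minimizer, \eqref{D} shows that the left hand side at $\tau=\vartheta(\xi_n)$ is at most $\phi(\theta)-\theta\cdot S_n=O(1)$. Otherwise $\xi_n$ is the fixed point. In both cases $|\vartheta(\xi_n)|=O(n)$, and Theorem \ref{T2} (3) gives the second claim.
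\end{proof}

\section{Smoothness}\label{aC}
We recall the standard argument. The Perron-Frobenius theorem states that the spectral radius $\lambda$ of an irreducible non-negative matrix $M$ is a simple eigenvalue, that it has positive right and left eigenvectors $v$ and $u$, and that no other eigenvalue has a positive eigenvector.

Take $M=\overline W_\theta^T$ and consider the equations $Mv-\lambda v=0$ and $\sum_xv(x)=1$ in the unknowns $(\lambda,v)$. Their derivative is the linear map $(\mu,y)\mapsto((M-\lambda I)y-\mu v,\ \sum_xy(x))$. If the image of $(\mu,y)$ is zero, multiplication by $u^T$ gives $\mu=0$. Then $y$ is a multiple of $v$ with sum zero, so $y=0$. The implicit function theorem therefore gives a local solution that is smooth in $\theta$. Its eigenvector stays positive, so it is the Perron-Frobenius solution. Hence $\phi(\theta)$ and $k_\theta(x)$ are smooth.

\end{document}
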